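\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{\Large\bf Almost sure survival asymptotics among random traps\\ for heavy-tailed jump distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long time behavior of a parabolic equation with a fractional laplacian $(-\Delta)^\alpha$ and a random potential. Its solution is the survival probability of a stable process among traps. For Poissonian traps, the decay of the averaged solution was found by Donsker and Varadhan, while the almost sure decay was known only up to a constant factor in the exponent.

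We prove that the almost sure limit exists and equals the Donsker--Varadhan constant with the intensity of the traps multiplied by $1+2\alpha/d$. This follows from an identity between the almost sure and the averaged asymptotics, which holds with a logarithmic error for general algebraic jump kernels and potentials. We also prove that the normalized solution has a limit law, given by a stable variable, and that the surviving mass is split between distant regions according to a Poisson--Dirichlet distribution. The proof adapts an idea from the theory of selection-mutation models with heavy tails: a lower bound, regularized so as to satisfy the constraint imposed by the long jumps, is used as a test function.
\end{abstract}

\noindent\textbf{AMS Class. No:} 60K37, 35R60, 35R11, 60G52, 82B44

\section{Introduction}

\subsection{Model and motivation}

We consider the equation
\begin{equation}\label{eq}
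\begin{cases}
\partial_t n+(-\Delta)^\alpha n=-V(x)\,n,\\
n(0,x)=1,\quad x\in\R^d,
\end{cases}
\end{equation}
with $\alpha\in(0,1)$ and a random potential $V$. Its solution is understood through the Feynman--Kac formula
\begin{equation}\label{FK}
n(t,x)=E_x\Big[e^{-\int_0^tV(X_s)ds}\Big],
\end{equation}
where $X$ is the stable process generated by $-(-\Delta)^\alpha$. The symbols $P_x,E_x$ refer to the process started at $x$, and $\PP,\E$ to the potential. The main example is
\begin{equation}\label{poisson}
V(x)=\sum_iW(x-y_i),
\end{equation}
where $(y_i)$ is a Poisson process of intensity $\nu>0$. Here either $W=+\infty$ on an open ball and $W=0$ elsewhere, or $W\ge0$ is continuous, not identically zero, and $o(|x|^{-d-2\alpha})$ at infinity. Then $n(t,x)$ is the probability that a particle survives until time $t$ among traps placed at the points $y_i$.

The behavior of the average $A(t)=\E\,n(t,0)$ is classical. By the theorem of Donsker and Varadhan \cite{DV} (see also \cite{Ok}),
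\begin{equation}\label{DV}
\lim_{t\to\infty}t^{-\frac d{d+2\alpha}}\log A(t)=-\chi(\nu),\qquad
\chi(\nu)=\min_{r>0}\big\{\nu\omega_dr^d+\lambda_1r^{-2\alpha}\big\},
\end{equation}
where $\omega_d$ is the volume of the unit ball and $\lambda_1$ is its principal Dirichlet eigenvalue for $(-\Delta)^\alpha$.

The behavior for a fixed realization of the traps is a different problem. For the classical laplacian it was solved by Sznitman \cite{Sz}: almost surely, $\log n(t,x)$ is equivalent to an explicit multiple of $t/(\log t)^{2/d}$. Jump processes were studied by Kaleta and Pietruska-Pa\l uba \cite{KP}, and then by Wang \cite{Wa}, who also treated potentials of long range. They obtained exact limits when the jump kernel decays fast enough. For algebraic tails they found the order of decay; for \eqref{eq}, their bounds have the form
\[
-c_1\le\liminf_{t\to\infty}t^{-\frac d{d+2\alpha}}\log n(t,x)\le\limsup_{t\to\infty}t^{-\frac d{d+2\alpha}}\log n(t,x)\le-c_2
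\]
with explicit constants $c_1>c_2$. Molchanov and Zhang \cite{MZ} had observed, for a lattice model with Weibull potential, that long jumps give the same order to the almost sure and the averaged asymptotics. To our knowledge, the existence and the value of the limit have remained open. The lower bounds in \cite{KP,Wa} come from sending the particle directly to a distant region free of traps. The difficulty is to show that no combination of long jumps does better.

We solve this problem by means of an idea of Mirrahimi \cite{Mi}. For a selection-mutation model with heavy tails, she showed that the long jumps impose a logarithmic modulus of continuity on the limit of the Hopf--Cole transform. This limit is characterized as the smallest supersolution of the local problem with that modulus. The matching upper bound is obtained by regularizing the lower limit into a strict supersolution, which then serves as a test function. This last device is attributed in \cite{Mi} to earlier work of Br\"andle and Chasseigne and of Barles, Briani and Chasseigne. In our setting the potential oscillates at unit scale and we have no limiting Hamilton--Jacobi equation, so we carry out the argument at finite time. It then gives an equivalent of $n$ itself, and not only of its logarithm.

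\subsection{Assumptions}

We allow in \eqref{FK} any symmetric L\'evy process $X$ with the following property.

\medskip\noindent
{\bf(H1)} $X_1$ has a bounded density. Outside some ball the L\'evy measure has a density $j$, and $|h|^\beta j(h)\to\kappa\in(0,\infty)$ as $|h|\to\infty$, for some $\beta>d$.

\medskip\noindent
We set
\[
\theta=d/\beta\in(0,1).
\]
For \eqref{eq} we have $\beta=d+2\alpha$. We say that a random field has range $R$ if its restrictions to any two sets at distance greater than $R$ are independent. The potential $V:\R^d\to[0,+\infty]$ is a jointly measurable stationary field, and we assume:

\medskip\noindent
{\bf(H2)} There is $\delta>0$ such that, for every large $R$, there is a field $0\le V_R\le V$ of range $R$, jointly stationary with $V$, for which $V\le V_R+R^{-\delta}$ on the unit ball with probability at least $1-\exp(-R^\delta)$.

\medskip\noindent
{\bf(H3)} $A(t)$ decays faster than every power of $t$, and there is $\gamma_0\in(0,1)$ such that $A(t)\ge\exp(-t^{\gamma_0})$ for large $t$.

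\medskip
These assumptions hold for \eqref{eq} with the potential \eqref{poisson}. Indeed, (H3) follows from \eqref{DV}. Moreover, (H2) holds whenever $W(x)=O(|x|^{-d-b})$ with $b>0$. To see this, define $V_R$ by replacing $W$ with $W\one_{B_{R/2}}$. On the unit ball the omitted part is at most $D=C\sum_{|y_i|>R/3}|y_i|^{-d-b}$. The exponential formula for Poisson processes gives $\E\exp(R^bD)\le C$, so we can take $\delta=b/3$.

We will use the mean lifetime and the law of the path conditioned on survival:
\[
\phi(x)=\int_0^\infty n(s,x)\,ds,\qquad
d\mu_t^x=\frac{e^{-\int_0^tV(X_s)ds}}{n(t,x)}\,dP_x .
\]
By (H3), $\phi(x)$ is almost surely finite. It is positive if $V$ is bounded near $x$. For \eqref{poisson}, the condition $\phi(x)>0$ only excludes starting inside a hard trap.

\subsection{Main results and plan of the paper}

Our first result describes the almost sure behavior.

\begin{theorem}\label{th:main}
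Assume {\rm(H1)--(H3)} and fix $x,x'\in\R^d$. Almost surely on $\{\phi(x)>0\}$, as $t\to\infty$,
\begin{equation}\label{main}
\log n(t,x)=\frac1\theta\log A(\theta t)+O(\log t),
\end{equation}
and $n(t,x')/n(t,x)\to\phi(x')/\phi(x)$. If moreover $\log A(t)\sim-\chi t^\gamma$ with $\chi>0$ and $\gamma\in(0,1)$, then almost surely on the same event
\begin{equation}\label{dist}
t^{-\gamma}\log|X_t|\longrightarrow\frac{\chi(1-\gamma)\theta^\gamma}{d}\qquad\text{in $\mu_t^x$-probability}.
\end{equation}
In particular, for \eqref{eq} with the potential \eqref{poisson}, almost surely on $\{\phi(x)>0\}$,
\begin{equation}\label{const}
\lim_{t\to\infty}t^{-\frac d{d+2\alpha}}\log n(t,x)=-\chi\Big(\frac{d+2\alpha}{d}\,\nu\Big).
\end{equation}
\end{theorem}

The constant in \eqref{const} is the cost of the one-jump strategy of \cite{KP,Wa}, so what is new in \eqref{const} is the upper bound. Formula \eqref{main} is more precise, in both directions: any expansion of $\log A$, down to the order $\log t$, gives an almost sure expansion of $\log n$.

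We next describe the fluctuations. Let $\Gamma_1>\Gamma_2>\dots$ be the points of a Poisson process on $(0,\infty)$ with intensity $\theta y^{-1-\theta}dy/\Gamma(1-\theta)$. Their sum $S$ is the positive stable variable with Laplace transform $e^{-s^\theta}$. The law of $(\Gamma_i/S)_{i\ge1}$ is the Poisson--Dirichlet distribution $\mathrm{PD}(\theta,0)$; see \cite{PY}.

\begin{theorem}\label{th:law}
Assume {\rm(H1)--(H3)}. There are an integer $K$ and a deterministic function $a(t)$, with $\log a(t)=\theta^{-1}\log A(\theta t)+O(\log t)$, such that the following holds for each $x$ as $t\to\infty$, with $N=\lceil t\rceil$.

\smallskip\noindent
(i) $n(t,x)/a(t)$ converges in law to $\phi(x)S$, with $S$ independent of $\phi(x)$.

\smallskip\noindent
(ii) Almost surely on $\{\phi(x)>0\}$, with $\mu_t^x$-probability tending to one, the path makes exactly one jump longer than $N^K$ before time $t$, and then stays within distance $N^{K+2}$ of its landing point until time $t$. The law of the time of this jump converges in total variation to $n(s,x)ds/\phi(x)$.

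\smallskip\noindent
(iii) Let $Q_z=N^{K+4}\big(z+[-\frac12,\frac12)^d\big)$, $z\in\Z^d$. Conditionally on $\{\phi(x)>0\}$, the decreasing rearrangement of $\big(\mu_t^x(X_t\in Q_z)\big)_z$ converges in law, in $\ell^1$, to $\mathrm{PD}(\theta,0)$.
\end{theorem}

Thus the surviving mass does not concentrate in one region, in contrast with the theorem of Ding and Xu \cite{DX} for the simple random walk among obstacles. We make no attempt to find the optimal size of the regions. For nearest neighbor models, intermediate asymptotics and stable laws are known for averages of the solution over large boxes, with exponents that depend on the size of the box \cite{BMR,GS}. Here a stable law appears at a single point, and its index depends only on the dimension and the tail of the jumps. Our probabilistic estimates use fractional moments, as in \cite{AM}, and the mechanism behind the series representation of stable laws \cite{LWZ}.

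Finally, \eqref{main} also holds for potentials which create mass.

\begin{theorem}\label{th:sign}
Consider \eqref{eq} with a real valued, locally bounded, stationary potential of finite range. Assume that $\log\E\exp(s\sup_{B_1}V^-)\le Cs^M$ for all $s\ge1$ and some integer $M\ge1$. Then, for each $x$, \eqref{main} holds almost surely.
\end{theorem}

For instance, let $V$ be a centered continuous stationary Gaussian field with variance $\sigma^2$ and compactly supported covariance. Then $\log A(t)\sim\sigma^2t^2/2$, by Jensen's inequality and by confining the path to a small ball. Hence $\log n(t,x)\sim\frac d{d+2\alpha}\,\sigma^2t^2/2$ almost surely. For the classical laplacian the order is $t\sqrt{\log t}$ \cite{CM}.

Section \ref{sec:prelim} separates the long jumps from the short ones and collects some preliminary estimates. In Section \ref{sec:red} we reduce $n$ to a weighted average of local solutions. This rests on Proposition \ref{prop:test}, the test function argument, which is proved in Section \ref{sec:test}. Sections \ref{sec:main}, \ref{sec:law} and \ref{sec:sign} contain the proofs of the three theorems.

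The letters $c,C$ stand for positive constants which do not depend on $N$ or $t$. We write $O(N^{-\infty})$ for a quantity smaller than every power of $1/N$, and $N^{O(1)}$ for a quantity between $N^{-C}$ and $N^C$. Convolutions are in space.

\section{Preliminary estimates}\label{sec:prelim}

Fix an integer $K$ with $K(\beta-d)\ge8\beta+4$ and $K\delta\ge3$. For a large integer $N$, which is our time horizon, set
\[
\ell=N^K,\qquad\rho=N^2\ell,\qquad L=N^2\rho,
\]
\[
j_\ell=j\,\one_{\{|h|>\ell\}},\qquad w(y)=\kappa(L+|y|)^{-\beta},\qquad\e=\int w=CL^{d-\beta}.
\]
We have
\begin{equation}\label{w1}
\e\le N^{-8\beta-3},\qquad j_\ell\le CN^{4\beta}w,\qquad\int_{B_L}w\ge c\e,
\end{equation}
\begin{equation}\label{w2}
w(y+h)\le(1+|h|/L)^\beta w(y),\qquad w*w\le C\e w.
\end{equation}
The last inequality holds because one of $|h|$ and $|y-h|$ is at least $|y|/2$.

We call a jump long if its length exceeds $\ell$. The process $X-X_0$ is the sum of a compound Poisson process with jump intensity $j_\ell$ and an independent symmetric L\'evy process $Y$ without long jumps. Each coordinate of $Y$ satisfies $E\,e^{\pm Y^i_s/\ell}\le e^{Cs}$, with $C$ independent of $\ell\ge1$. Doob's inequality gives, for large $N$,
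\begin{equation}\label{doob}
P\Big(\sup_{s\le N}|Y_s|>\rho/2\Big)\le2d\,e^{CN-N^2/(2\sqrt d)}\le e^{-4N}.
\end{equation}
The long jumps cut a path into pieces. We call the path \emph{confined} if each piece stays within distance $\rho$ of its own initial point. By \eqref{doob}, the path is confined on $[0,N]$ with probability at least $1-e^{-4N}$.

Let $U:\R^d\to[0,+\infty]$ be a Borel function. We denote by $n_U$ the function \eqref{FK} with $U$ in place of $V$, and by $A_U$ its average when $U$ is a stationary field. For $s\le N$ and $m\ge0$, define
\[
n_m(s,y)=E_y\Big[e^{-\int_0^sU(X_r)dr};\ \text{$X$ is confined and has exactly $m$ long jumps on $[0,s]$}\Big].
\]
Then
\begin{equation}\label{sum}
\sum_mn_m\le n_U\le\sum_mn_m+e^{-4N}.
\end{equation}
We call $v=n_0$ the \emph{local solution}. It is nonincreasing in time, and $v(s,y)$ depends only on the values of $U$ within distance $\rho$ of $y$. Let $\Pi_sf(y)$ be the expectation defining $v(s,y)$, with the additional factor $f(X_s)$. Conditioning on the first long jump, we find
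\begin{equation}\label{duhamel}
n_{m+1}(s,\cdot)=\int_0^s\Pi_r\big[j_\ell*n_m(s-r,\cdot)\big]\,dr .
\end{equation}
Since $\rho\le L$, we deduce from \eqref{w1} and \eqref{w2} that
\begin{equation}\label{step}
n_{m+1}(s,y)\le CN^{4\beta}\int_0^sv(r,y)\,(w*n_m)(s-r,y)\,dr .
\end{equation}

We recall that the Feynman--Kac operators $T_s$ of a symmetric L\'evy process with a nonnegative potential, possibly killed on leaving an open ball, form a semigroup of nonnegative self-adjoint contractions of $L^2$. By the spectral theorem, $\|T_{ps}\|=\|T_s\|^p$ for $p,s>0$, and $s\mapsto\langle f,T_sf\rangle$ is the Laplace transform of a positive measure of mass at most $\|f\|_2^2$. H\"older's inequality then gives
\begin{equation}\label{holder}
\langle f,T_rf\rangle\le\|f\|_2^{2(1-r/s)}\langle f,T_sf\rangle^{r/s},\qquad0\le r\le s .
\end{equation}
For stationary $U$, take $f=|B_R|^{-1/2}\one_{B_R}$, average, and let $R\to\infty$. This yields $A_U(r)\le A_U(s)^{r/s}$. Using this inequality at the times $s-r$ and $1$, we obtain
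\begin{equation}\label{Ashift}
A_U(s-r)\le A_U(1)^{-r}A_U(s),\qquad s\ge1,\quad0\le r\le s .
\end{equation}

The next lemma shows that we can replace $V$ by $V_\rho$, and that there is no favorable region at polynomial distance from the origin. We set $\zeta=(1-\gamma_0)/4$.

\begin{lemma}\label{lem:pre}
Assume {\rm(H1)--(H3)}, let $U=V_\rho$ and fix $x$.

\smallskip\noindent
(i) For large $N$, $A\le A_U\le2A$ on $[0,N]$. Almost surely, for large $N$, we have $V(X_s)\le U(X_s)+N^{-2}$ for all $s\le N$, outside an event of $P_x$-probability at most $e^{-N}$.

\smallskip\noindent
(ii) Almost surely, $\int_0^N|v(s,x)-n(s,x)|\,ds\to0$.

\smallskip\noindent
(iii) With probability $1-O(N^{-\infty})$,
\begin{equation}\label{near}
v(s,y)\le\exp(1-sN^{-\zeta})\qquad\text{for all $s\le N$ and $|y|\le2NL$}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Apply \eqref{doob} with $e^{N^2}$ in place of $\ell$. It shows that the path leaves $B(x,N^2e^{N^2})$ before time $N$ with probability at most $e^{-4N}+CNe^{-(\beta-d)N^2}$. This ball is covered by $e^{2dN^2}$ unit balls, and $\rho^\delta\ge N^3$. By (H2), the inequality $V\le U+N^{-2}$ therefore holds along the path outside an event of $\PP\otimes P_x$-probability at most $e^{-3N}$. Hence $A\le A_U\le e^{1/N}A+e^{-3N}$, which is at most $2A$ by (H3). The almost sure statement follows from Markov's inequality and the Borel--Cantelli lemma.

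(ii) By (i) and \eqref{doob}, almost surely for large $N$,
\[
n(s,x)-N\|j_\ell\|_1-e^{-4N}\le v(s,x)\le e^{1/N}n(s,x)+e^{-N}.
\]
We integrate and use $\phi(x)<\infty$ and $N^2\|j_\ell\|_1\to0$.

(iii) Let $T^B$ be the semigroup of $X$ with potential $U$, killed outside $B=B_{3NL}$. As $X_1$ has a bounded density,
\[
\sup T^B_{N^\zeta}1\le C\int_Bn_U(N^\zeta-1,y)\,dy .
\]
By (i) and (H3), the right hand side has expectation $O(N^{-\infty})$. So it is at most $e^{-1}$ with probability $1-O(N^{-\infty})$. On this event the semigroup property gives $T^B_s1\le\exp(1-sN^{-\zeta})$. Finally, $v(s,y)\le T^B_s1(y)$ for $|y|\le2NL$.
\end{proof}

\section{Reduction to a weighted average of local solutions}\label{sec:red}

For $t\le N$ and $D\subset\R^d$, define
\[
Z(t,D)=\int_Dw(y)v(t,y)\,dy,\qquad Z(t)=Z(t,\R^d).
\]
The aim of this section is the following result.

\begin{prop}\label{prop:red}
Assume {\rm(H1)--(H3)}, take $N=\lceil t\rceil$ and $U=V_\rho$, and fix $x$. Almost surely, as $t\to\infty$,
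\begin{equation}\label{Zsize}
Z(t)=N^{O(1)}A(\theta t)^{1/\theta},
\end{equation}
\begin{equation}\label{equiv}
n(t,x)=\big(\phi(x)+o(1)\big)Z(t).
\end{equation}
Moreover, almost surely on $\{\phi(x)>0\}$, with $\mu_t^x$-probability tending to one the path is confined and has exactly one long jump on $[0,t]$. The joint law of the time and the landing point of this jump is at total variation distance $o(1)$ from
\begin{equation}\label{product}
\frac{n(s,x)\,ds}{\phi(x)}\otimes\frac{w(y)v(t,y)\,dy}{Z(t)} .
\end{equation}
\end{prop}

The main ingredient is deterministic. The local solution is a lower bound for $n_U$. We regularize it by setting
\[
g(s,\cdot)=w*v(s,\cdot)+\e e^{-N}.
\]

\begin{prop}\label{prop:test}
Assume {\rm(H1)}. For large $N$, uniformly over all Borel functions $U\ge0$, and for $0\le r\le s\le N$ with $s>0$,
\begin{equation}\label{gconv}
g(r,\cdot)\le(1+CN^{-2})\,(2\e)^{1-r/s}\,g(s,\cdot)^{r/s},
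\end{equation}
\begin{equation}\label{gtest}
w*n_m(s,\cdot)\le N^{-(4\beta+1)m}\,g(s,\cdot)\qquad\text{for all $m\ge0$}.
\end{equation}
\end{prop}

We admit this proposition until Section \ref{sec:test}, and first estimate $Z$. Let $Q_z=Lz+[-L/2,L/2)^d$. For stationary $U$, a time $t\le N$ and $p\in(0,1)$, set
\[
\xi_z=\int_{Q_z}v(t,y)\,dy,\qquad b_p=\E\,\xi_0^p .
\]
On $Q_z$ the weight $w$ is comparable to $L^{-\beta}(1+|z|)^{-\beta}$. Since $y\mapsto y^p$ is subadditive,
\begin{equation}\label{frac}
\E\,Z(t,D)^p\le CL^{-\beta p}\,b_p\sum_{z:\,Q_z\cap D\ne\emptyset}(1+|z|)^{-\beta p}.
\end{equation}

\begin{lemma}\label{lem:mom}
Assume {\rm(H1)}, let $U\ge0$ be stationary, and fix $p\in(0,1)$. If $t\le N$, $0<r<pt$, and $X_r$ has a density bounded by $\Lambda$, then
\[
cA_U(pt)-Ce^{-pN}\le b_p\le N^C\Lambda\,A_U(pt-r).
\]
\end{lemma}

\begin{proof}
Let $T^B$ be the semigroup with potential $U$ killed outside $B=B_{2dL}$. Then $\xi_0\le\langle1,T_t^B1\rangle\le|B|\,\|T^B_t\|$. By symmetry and the Schur test,
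\[
\|T_t^B\|^p=\|T^B_{pt}\|\le\sup T^B_{pt}1\le\Lambda\int_Bn_U(pt-r,y)\,dy .
\]
Taking expectations gives the upper bound.

For the lower bound, let $\widetilde T$ be the semigroup of $X$ with potential $U$, killed at the first long jump. This is the semigroup of $Y$ with potential $U+\|j_\ell\|_1$. Put $q(s)=\langle\one_{Q_0},\widetilde T_s\one_{Q_0}\rangle$. By \eqref{holder} and \eqref{doob},
\[
\int_{\frac12Q_0}v(pt,y)\,dy\le q(pt)\le L^{d(1-p)}q(t)^p\le L^{d(1-p)}\big(\xi_0+L^de^{-4N}\big)^p .
\]
Hence $2^{-d}\,\E v(pt,0)\le b_p+e^{-4pN}$. On the other hand, taking expectations in \eqref{gtest} and using \eqref{sum}, we get $A_U(pt)\le2\,\E v(pt,0)+3e^{-N}$.
\end{proof}

\begin{lemma}\label{lem:sum}
Assume {\rm(H1)}, let $U\ge0$ be stationary with range $\rho$, and let $t\le N$. For large $N$, with probability at least $1-N^{-3}$,
\[
N^{-C}b_\theta^{1/\theta}\le Z(t,\R^d\setminus B_L)\le Z(t)\le N^Cb_\theta^{1/\theta}+Ce^{-(\beta-d)N}.
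\]
\end{lemma}

\begin{proof}
Since $v\le1$, the region $|y|\ge e^N$ contributes at most $Ce^{-(\beta-d)N}$ to $Z(t)$. Since $\beta\theta=d$, \eqref{frac} gives $\E Z(t,B_{e^N})^\theta\le CNL^{-d}b_\theta$. Markov's inequality gives the upper bound with probability at least $1-N^{-4}$.

For the lower bound we may suppose $b_\theta>0$. The variables $\xi_z$, $z\in2\Z^d\setminus\{0\}$, are independent and have the law of $\xi_0$. For every $R\ge0$, at least $cR^d-C$ of these indices satisfy $1+|z|<R$. Therefore, for $y>0$,
\[
\sum_{z\in2\Z^d\setminus\{0\}}\PP\big(\xi_z>y(1+|z|)^\beta\big)\ge c\,\E(\xi_0/y)^{d/\beta}-C=c\,b_\theta y^{-\theta}-C .
\]
Take $y=(b_\theta/N)^{1/\theta}$. By independence, one of these events occurs with probability at least $1-e^{C-cN}$, and then $Z(t,\R^d\setminus B_L)\ge cL^{-\beta}y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
(i) [The size of $Z$] Use Lemma \ref{lem:mom} with $r=1$, together with Lemma \ref{lem:pre}(i), (H3), and \eqref{Ashift} for $V$. For fixed $p\in(0,1)$ we get
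\begin{equation}\label{bp}
b_p=N^{O(1)}A(pt),\qquad t\in[N-1,N].
\end{equation}
Apply Lemma \ref{lem:sum} and the Borel--Cantelli lemma at the times $N-1$ and $N$. The monotonicity of $Z$ and \eqref{Ashift} then give \eqref{Zsize} for all large $t$. Since $\gamma_0=1-4\zeta$, it follows that almost surely
\begin{equation}\label{Zlow}
Z(t)\ge\exp(-N^{1-3\zeta})\quad\text{for large $t$},\qquad g(t,0)=(1+o(1))Z(t).
\end{equation}
In particular, any quantity bounded by $N^C\exp(-tN^{-\zeta})$ is $o(Z(t))$. By the Borel--Cantelli lemma we may also assume \eqref{near}.

\smallskip
(ii) [The time of the first long jump] By \eqref{gconv} and \eqref{Zlow}, for $0\le s\le t$,
\[
g(t,0)\le g(t-s,0)\le(1+CN^{-2})\exp(2sN^{-3\zeta})\,g(t,0).
\]
For $s\le N^{2\zeta}$ the factor in front of $g(t,0)$ tends to $1$ uniformly. By \eqref{near}, the integral of $v(s,x)\exp(2sN^{-3\zeta})$ over $[N^{2\zeta},t]$ tends to $0$. As $\int_0^tv(s,x)ds$ is bounded by Lemma \ref{lem:pre}(ii), we obtain
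\begin{equation}\label{time}
\int_0^tv(s,x)\big(g(t-s,0)-g(t,0)\big)ds=o(Z(t)).
\end{equation}

(iii) [Paths with no long jump or with several] By \eqref{near}, $n_0(t,x)=o(Z(t))$. By \eqref{w2}, $g(s,x)\le2g(s,0)$ for large $N$. Hence \eqref{step}, \eqref{gtest} and \eqref{time} give
\[
\sum_{m\ge2}n_m(t,x)\le\frac CN\int_0^tv(s,x)\,g(t-s,0)\,ds=o(Z(t)).
\]

(iv) [Paths with one long jump] As in \eqref{duhamel}, the contribution to $n_1(t,x)$ of a long jump at time $s$ with landing point $y$ has the density
\[
\psi(s,y)=\Pi_s\big[j_\ell(y-\cdot)\big](x)\;v(t-s,y).
\]
We claim that
\begin{equation}\label{L1}
\int_0^t\!\!\int_{\R^d}\big|\psi(s,y)-n(s,x)w(y)v(t,y)\big|\,dy\,ds=o(Z(t)).
\end{equation}
For $|y|\le NL$, both terms are at most $C\exp(-tN^{-\zeta})$ by \eqref{near}, so this region is negligible. For $|y|>NL$ and $|x'-x|\le\rho$, (H1) gives $j_\ell(y-x')=(1+o(1))w(y)$ uniformly. In that region, therefore,
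\[
\psi(s,y)=(1+o(1))\,v(s,x)w(y)v(t-s,y).
\]
Since $v(t-s,y)\ge v(t,y)$, the $L^1$ error made by replacing $v(t-s,y)$ with $v(t,y)$ is controlled by \eqref{time}. Lemma \ref{lem:pre}(ii) then allows us to replace $v(s,x)$ with $n(s,x)$. This proves \eqref{L1}.

\smallskip
(v) [Conclusion] By Lemma \ref{lem:pre}(i) and \eqref{doob}, the two measures
\[
e^{-\int_0^tV(X_s)ds}\,dP_x\qquad\text{and}\qquad e^{-\int_0^tU(X_s)ds}\,\one_{\{X\text{ confined on }[0,t]\}}\,dP_x
\]
differ in total variation by at most $N^{-1}\sum_mn_m(t,x)+2e^{-N}$. By steps (iii) and (iv) this is $o(Z(t))$, and these two steps give all the remaining assertions.
\end{proof}

\section{Proof of Proposition \ref{prop:test}}\label{sec:test}

By \eqref{w2}, the logarithm of $g$ satisfies a constraint of the type found in \cite{Mi},
\begin{equation}\label{constraint}
\log g(s,y+h)-\log g(s,y)\le\beta\log(1+|h|/L),
\end{equation}
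and we also have
\begin{equation}\label{wg}
w*g\le C\e g .
\end{equation}
We show that $g$ is a strict supersolution of the averaged form of \eqref{step}, and then use it as a test function. The argument of \cite{Mi} relies on the convex structure of the Hamiltonian. Here we use instead the convexity of $\log g$ in time, which holds up to a small error.

\smallskip
(i) [Proof of \eqref{gconv}] Fix $z$ and let $f=w(\cdot-z)^{1/2}$, so that $\|f\|_2^2=\e$. With $\widetilde T$ the semigroup killed at the first long jump, define
\[
G(s)=\langle f,\widetilde T_sf\rangle+\e e^{-N}
=e^{-s\|j_\ell\|_1}E\int f(y)f(y+Y_s)\,e^{-\int_0^sU(y+Y_r)dr}dy+\e e^{-N}.
\]
On the event $\{\sup_{r\le s}|Y_r|\le\rho\}$ we have $f(y+Y_s)=(1+O(N^{-2}))f(y)$, by \eqref{w2}. So this event contributes $(1+O(N^{-2}))(w*v)(s,z)$. Its complement contributes at most $\e e^{-4N}$, by the Cauchy--Schwarz inequality and \eqref{doob}. Thus
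\[
G(s)=(1+O(N^{-2}))\,g(s,z),\qquad s\le N .
\]
For $s>0$, $G$ is the Laplace transform of a positive measure of mass at most $2\e$, and $G(0)\le2\e$. H\"older's inequality gives $G(r)\le(2\e)^{1-r/s}G(s)^{r/s}$, which proves \eqref{gconv}. Multiplying \eqref{gconv} at the times $r$ and $s-r$, we get
\begin{equation}\label{super}
g(r,y)\,g(s-r,y)\le C\e\,g(s,y).
\end{equation}

(ii) [$g$ is a strict supersolution] We claim that, for $0\le r\le s\le N$,
\begin{equation}\label{strict}
\int w(z-y)\,v(r,y)\,g(s-r,y)\,dy\le C\e\,g(s,z).
\end{equation}
Let $F(y)=w(z-y)g(s-r,y)$. By \eqref{w2} and \eqref{constraint}, $F(y)\le4^\beta F(y+h)$ for $|h|\le L$. With \eqref{w1}, this gives $F\le C\e^{-1}w*F$. We can therefore replace $v$ by its regularization:
\begin{align*}
\int F(y)\,v(r,y)\,dy&\le\frac C\e\int F(y)\,(w*v)(r,y)\,dy\\
&\le\frac C\e\int w(z-y)\,g(s-r,y)\,g(r,y)\,dy\le C\,(w*g)(s,z),
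\end{align*}
where the last step is \eqref{super}. Now \eqref{strict} follows from \eqref{wg}.

\smallskip
(iii) [Proof of \eqref{gtest}] By definition, $w*n_0\le g$. Suppose that $w*n_m\le c_mg$ on $[0,N]\times\R^d$. Convolving \eqref{step} with $w$ and using \eqref{strict}, we obtain
\[
w*n_{m+1}\le CN^{4\beta+1}\e\,c_m\,g .
\]
The constant $C$ does not depend on $m$ or $U$. By \eqref{w1}, $CN^{4\beta+1}\e\le N^{-4\beta-1}$ for large $N$, and \eqref{gtest} follows by induction.\qed

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\noindent{\bf[The proof of \eqref{main} and \eqref{const}]}
Formula \eqref{main} follows from \eqref{Zsize} and \eqref{equiv}. The limit of $n(t,x')/n(t,x)$ follows from \eqref{equiv}, because $Z(t)$ does not depend on the starting point. If $\log A(t)\sim-\chi t^\gamma$, then
\begin{equation}\label{rate}
\lim_{t\to\infty}t^{-\gamma}\log n(t,x)=\lim_{t\to\infty}t^{-\gamma}\log Z(t)=-\chi\theta^{\gamma-1}.
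\end{equation}
In the setting of \eqref{DV}, $\gamma=\theta=d/(d+2\alpha)$, and $\chi(\nu)$ is proportional to $\nu^{1-\gamma}$. Thus $\chi(\nu)\theta^{\gamma-1}=\chi(\nu/\theta)$, which is \eqref{const}.

\medskip\noindent{\bf[The proof of \eqref{dist}]}
Let $\sigma_*=\chi(1-\gamma)\theta^\gamma/d$. Take $\sigma>0$ with $\sigma\ne\sigma_*$, and put $R=\exp(\sigma N^\gamma)$. If $\sigma<\sigma_*$, let $D=B_R$ and $p\in(0,\theta)$. If $\sigma>\sigma_*$, let $D=\R^d\setminus B_R$ and $p\in(\theta,1)$. In both cases \eqref{frac} and \eqref{bp} give
\[
\E\,Z(N-1,D)^p\le N^CR^{d-\beta p}A(pN).
\]
By Markov's inequality, the Borel--Cantelli lemma and monotonicity in time, almost surely
\[
\limsup_{t\to\infty}t^{-\gamma}\log Z(t,D)\le\Phi(p):=\sigma\Big(\frac dp-\beta\Big)-\chi p^{\gamma-1}.
\]
We have $\Phi(\theta)=-\chi\theta^{\gamma-1}$ and $\Phi'(\theta)=d\,\theta^{-2}(\sigma_*-\sigma)$. In both cases, $\Phi(p)<\Phi(\theta)$ for an allowed $p$ close to $\theta$. By \eqref{rate}, $Z(t,D)=o(Z(t))$. We apply this to all rational $\sigma\neq\sigma_*$. In view of \eqref{product}, this proves \eqref{dist} for the landing point of the long jump. With $\mu_t^x$-probability tending to one, $X_t$ is within distance $\rho$ of that point, and \eqref{dist} follows.\qed

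\section{Proof of Theorem \ref{th:law}}\label{sec:law}

Assertion (ii) is contained in Proposition \ref{prop:red}. For the other two, we keep $N=\lceil t\rceil$ and $U=V_\rho$, and define
\[
a=a(t)=\kappa\big(\omega_d\,\Gamma(1-\theta)\,L^{-d}\,b_\theta\big)^{1/\theta}.
\]
By \eqref{bp}, $\log a(t)$ has the stated size, and both $a$ and $b_\theta$ exceed $\exp(-N^{1-3\zeta})$ for large $t$. Put $y_0=\big(L^d\exp(1-tN^{-\zeta})\big)^\theta$. Using Lemma \ref{lem:pre}(iii), we have
\begin{equation}\label{rare}
y_0/b_\theta=O(N^{-\infty}),\qquad\pi:=\PP(\xi_0^\theta>y_0)=O(N^{-\infty}).
\end{equation}

\noindent{\bf[Reduction to independent variables]}
Let $Q_z'$ be the cube of side $L-4\rho$ with the same center as $Q_z$. Set $\xi_z'=\int_{Q_z'}v(t,y)dy$ and $\xi_z''=\xi_z-\xi_z'$. The variables $\xi'_z$ are independent and identically distributed. We first show that
\begin{equation}\label{corr}
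\E(\xi_0'')^\theta\le CN^{-2}b_\theta,\qquad\text{and hence}\qquad\E(\xi_0')^\theta=(1+o(1))b_\theta .
\end{equation}
Let $\eta=(\int_qv(t,y)dy)^\theta$, where $q\subset Q_0$ is a cube of side $\rho$. The set $Q_0$ is a union of $N^{2d}$ such cubes, and $Q_0\setminus Q_0'$ is a union of at most $CN^{2d-2}$ of them. By subadditivity,
\[
b_\theta\le N^{2d}\,\E\eta,\qquad\E(\xi_0'')^\theta\le CN^{2d-2}\,\E\eta .
\]
On the other hand, $Q_0$ contains $k$ such cubes at mutual distances at least $4\rho$, with $cN^{2d}\le k\le N^{2d}$. They give independent copies of $\eta$, each bounded by $\xi_0^\theta$. Considering the event that exactly one of them exceeds $y_0$, and using \eqref{rare}, we find
\[
b_\theta\ge k\,(\E\eta-y_0)(1-\pi)^{k-1}\ge cN^{2d}\,\E\eta .
\]
This proves \eqref{corr}.

Let $D=\R^d\setminus\bigcup_zQ_z'$. The argument for \eqref{frac}, applied to $\xi_z''$, gives
\[
\E\,Z(t,D\cap B_{e^N})^\theta\le CNL^{-d}N^{-2}b_\theta\le CN^{-1}a^\theta .
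\]
The region $|y|\ge e^N$ contributes $o(a)$ to $Z(t)$. By \eqref{near}, so do the cubes with $|z|<N$, with probability tending to one. On the other cubes, $w=(1+O(1/N))\kappa(L|z|)^{-\beta}$. Define
\[
\Xi_z=\kappa(L|z|)^{-\beta}\xi_z'/a\quad\text{for }|z|\ge N,\qquad\Xi_z=0\quad\text{for }|z|<N.
\]
We have shown that
\begin{equation}\label{approx}
\frac{Z(t,D)}a+\sum_z\Big|\frac{Z(t,Q_z')}a-\Xi_z\Big|\le\frac CN\sum_z\Xi_z+o(1),
\end{equation}
where the last term tends to $0$ in probability.

\medskip\noindent{\bf[The Poisson limit]}
Fix $y>0$ and define the random radius $R$ by
\[
\omega_dR^d=\frac{y^{-\theta}}{\Gamma(1-\theta)}\,\frac{(\xi_0')^\theta}{b_\theta}.
\]
For $|z|\ge N$ we have $\PP(\Xi_z>y)=\PP(|z|<R)$, so that
\[
\sum_z\PP(\Xi_z>y)=\E\,\#\{z\in\Z^d:\ N\le|z|<R\}.
\]
This number of points is always at most $CR^d$, and it is $(1+o(1))\omega_dR^d$ uniformly on $\{R>N^2\}$. By \eqref{rare},
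\[
\E[R^d;\,R\le N^2]\le Cy^{-\theta}y_0/b_\theta+N^{2d}\pi\longrightarrow0 .
\]
Together with \eqref{corr}, this yields
\[
\sum_z\PP(\Xi_z>y)\longrightarrow\frac{y^{-\theta}}{\Gamma(1-\theta)},\qquad\sup_z\PP(\Xi_z>y)\le\PP(R>N)\longrightarrow0 .
\]
By the Poisson limit theorem for independent rare events, the point process $\{\Xi_z\}$ converges in law to $\{\Gamma_i\}$ on every interval $(y,\infty)$. We also have $\sum_z\PP(\Xi_z>y)\le Cy^{-\theta}$ for all $y>0$, whence
\[
\sum_z\E[\Xi_z;\,\Xi_z\le y]\le Cy^{1-\theta}.
\]
The small points are thus uniformly negligible. It follows that the decreasing rearrangement of $(\Xi_z)$ converges in law to $(\Gamma_i)$ in $\ell^1$.

\medskip\noindent{\bf[Conclusion]}
The variable $\int_0^Nv(s,x)ds$ depends only on the values of $U$ within distance $\rho$ of $x$. For large $N$ it is therefore independent of $(\Xi_z)$, and by Lemma \ref{lem:pre}(ii) it converges almost surely to $\phi(x)$. So the above convergence holds jointly with $\phi(x)$, with a limit independent of $\phi(x)$. As $\phi(x)$ does not depend on $t$, it also holds conditionally on $\{\phi(x)>0\}$.

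By \eqref{approx}, $Z(t)/a-\sum_z\Xi_z\to0$ in probability, and (i) follows from \eqref{equiv}. A confined path whose only long jump lands in $Q_z'$ ends in $Q_z$. Hence \eqref{product} and \eqref{approx} give
\[
\sum_z\Big|\mu_t^x(X_t\in Q_z)-\frac{\Xi_z}{\sum_{z'}\Xi_{z'}}\Big|\longrightarrow0
\]
in probability on $\{\phi(x)>0\}$. This proves (iii).\qed

\section{Proof of Theorem \ref{th:sign}}\label{sec:sign}

We truncate and shift the potential, and use Proposition \ref{prop:test} and Lemmas \ref{lem:mom} and \ref{lem:sum} with a horizon much larger than $t$. These three statements do not use (H2), (H3) or the condition $K\delta\ge3$. Set
\[
k=\lceil t\rceil,\qquad H=k^{M+1},\qquad N=k^{M+3},\qquad U=\max(V,-H)+H\ge0 .
\]

(i) [The truncation] Let $\mathcal D$ be the event that the path meets $\{V<-H\}$ before time $k$. A given unit ball meets this set with probability at most $Ce^{-H}$. The path leaves $B(x,R)$ before time $k$ with probability at most $CkR^{-2\alpha}$. Taking $R=e^{H/(2d)}$, we get $\PP\otimes P_x(\mathcal D)\le e^{-cH}$. For $s\le k$,
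\[
0\le n(s,x)-e^{Hs}n_U(s,x)\le\Delta_k:=E_x\Big[e^{\int_0^kV^-(X_r)dr};\,\mathcal D\Big].
\]
By the Cauchy--Schwarz and Jensen inequalities,
\[
\E\Delta_k\le\big(\E\,e^{2kV^-(0)}\big)^{1/2}e^{-cH/2}\le e^{-ck^2}
\]
for large $k$. With a smaller $c$, the same bound holds almost surely for $\Delta_k$ when $k$ is large. By \eqref{Ashift} with $r=s$, we have $A(s)\ge A_{V^+}(s)\ge e^{-Cs}$ for $s\ge1$. So these errors are negligible, and $A(\theta t)^{1/\theta}\sim e^{Ht}A_U(\theta t)^{1/\theta}$. It remains to prove that, almost surely,
\begin{equation}\label{goal}
n_U(t,x)=N^{O(1)}A_U(\theta t)^{1/\theta}.
\end{equation}

(ii) [The size of $Z$] Since $U\le V^++H$, we have $A_U(1)\ge e^{-2H}$ for large $k$. By \eqref{Ashift}, for $1\le s\le k$,
\begin{equation}\label{shift2}
A_U(s)\ge e^{-2N/k},\qquad A_U(s-1/N)\le2A_U(s).
\end{equation}
The first inequality makes all terms of size $N^Ce^{-cN}$ negligible. The density of $X_{1/N}-X_0$ is at most $N^C(1+|y|)^{-\beta}$. Lemma \ref{lem:mom} with $r=1/N$ thus gives $b_\theta=N^{O(1)}A_U(\theta s)$ at each time $s\in[k-2,k]$. We apply Lemma \ref{lem:sum} at the $2N+1$ multiples of $1/N$ in this interval. By the Borel--Cantelli lemma, monotonicity and \eqref{shift2}, almost surely for large $k$, both $Z(s)$ and $Z(s,\R^d\setminus B_L)$ are of the form $N^{O(1)}A_U(\theta s)^{1/\theta}$ for all $s\in[k-2,k]$.

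\smallskip
(iii) [Pointwise bounds] The Markov property at time $1/N$, the bound on the density, \eqref{sum} and \eqref{gtest} give
\[
n_U(t,x)\le N^C(w*n_U)(t-1/N,0)\le N^C\big(Z(t-1/N)+e^{-N}\big).
\]
For the lower bound, note that $V$ is bounded near $x$ and $H/N\to0$. Hence $v(s,x)\ge1/2$ for $s\le1/N$ and large $k$. Moreover, $j_\ell(y-x')\ge cw(y)$ for $|y|\ge L$ and $|x'-x|\le\rho$. By \eqref{duhamel},
\[
n_U(t,x)\ge n_1(t,x)\ge cN^{-1}Z(t,\R^d\setminus B_L).
\]
With step (ii), these two bounds prove \eqref{goal}. Since $\log N=O(\log t)$, the theorem follows.\qed

\end{document}
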